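# Factor congruences are ∃∀-definable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez Terraf and Vaggione proved that, in a variety with $\vec0$ & $\vec1$ and Boolean factor congruences (BFC), factor congruences are first-order definable from central elements. The number of quantifier alternations in their formula depends on the variety. We prove that one alternation always suffices, and that Boolean combinations of existential formulas do not. The proof rests on new characterizations of BFC for arbitrary varieties, including uniqueness of factor complements and solvability of a system of linear equations over $\mathbb Z$. These also give a bounded syntactic form of Willard's property (∗), and show that deciding BFC for finitely generated varieties is EXPTIME-complete.

## 1. Introduction

A variety $\mathcal V$ has *BFC* if the factor congruences of each of its algebras form a distributive sublattice of the congruence lattice. It is a variety *with $\vec0$ & $\vec1$* if there are tuples of terms with $\mathcal V\models\vec0=\vec1\to x=y$. As in [10], we take these terms to be closed. A formula $\Phi(x,y,\vec z)$ *defines factor congruences* in $\mathcal V$ if, for all $A,B\in\mathcal V$,

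$$A\times B\models\Phi\big((a,b),(a',b'),[\vec0,\vec1]\big)\iff a=a'.$$

Here $[\vec0,\vec1]=((0_1,1_1),\dots,(0_l,1_l))$ is the central element of the decomposition. Prefixes such as ∃∀ refer to finite blocks of quantifiers.

### Previous results

* The main theorem of Sánchez Terraf and Vaggione [10] says that a variety with $\vec0$ & $\vec1$ has BFC iff central elements determine factor congruences, iff some formula defines factor congruences. Their formula is preserved by direct products and direct factors. It is a conjunction of two formulas with prefix $(\exists\forall)^n$, where $n$ depends on the variety.
* Badano and Vaggione [1] gave a nonconstructive proof, which applies to first-order classes closed under direct products and direct factors.
* Bounds on the prefix were known under extra hypotheses. An existential formula exists, for suitable $\vec0,\vec1$, exactly when factor congruences are compact [8, 11]. A universal formula exists if there is a semilattice term, and even then an existential one need not exist [10].
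* For arbitrary varieties, Willard [12] introduced property (∗). It asks for a *factorable* formula $\pi$ such that $\mathcal V$ satisfies
$$\pi(x,y,x,y),\qquad \pi(x,x,z,w),\qquad \pi(x,y,z,z)\to x=y.\tag{$*$}$$
Sánchez Terraf [9, Theorem 1] proved that BFC is equivalent to the existence of a first-order formula that satisfies (∗) and is preserved by direct products and direct factors. Its prefix again depends on the variety, and [9] leaves Willard's syntactic requirement open.

To my knowledge, no bound independent of the variety was known for either $\Phi$ or $\pi$.

### New results

The *h-formulas* (Palyutin [6]) are generated from atomic formulas by $\wedge$, $\exists$, $\forall$ and the rule

$$\alpha,\beta\ \mapsto\ \exists\bar y\,\alpha\ \wedge\ \forall\bar y\,(\alpha\to\beta).$$

An h-formula holds of a tuple in a direct product iff it holds in every coordinate. This follows by induction. For the last rule, a counterexample in one coordinate extends to the product by choosing witnesses for $\alpha$ in the other coordinates.

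**Theorem 1.** *Let $\mathcal V$ be a variety with $\vec0$ & $\vec1$ and BFC.*

*(a) Factor congruences in $\mathcal V$ are defined by an ∃∀ Horn formula that is logically equivalent to an h-formula. In particular, it is preserved by direct products and direct factors.*

*(b) They are also defined by a ∀∃ formula.*

*(c) This is optimal. There is a finitely generated such variety in which no Boolean combination of existential formulas defines factor congruences, even with $[\vec1,\vec0]$ as an additional parameter.*

Call a term $t(x_1,\dots,x_n)$, $n\ge1$, *surjective* if its operation is onto in every algebra of $\mathcal V$. Equivalently, there are unary terms $s_i$ with

$$\mathcal V\models t(s_1(x),\dots,s_n(x))=x.$$

Idempotent terms are surjective. Write $M^s$ for the reduct of $M\in\mathcal V$ whose basic operations are the surjective terms.

Throughout, $D$ is the $\mathcal V$-free algebra on $\{\xi,\eta\}$, and $C\le D$ is the free algebra on $\{\xi\}$. Thus a term is surjective iff $\xi$ is in its range on $C$. Let $\mathbb Z[D]$ be the free abelian group on the set $D$. A *square* of a term $t(u,\bar v)$ is an element

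$$t(a,\bar c)-t(a,\bar d)-t(b,\bar c)+t(b,\bar d)\in\mathbb Z[D],$$

where $a,b,\bar c,\bar d$ come from $D$. Any variable of $t$ may play the role of $u$. The negative of a square is a square.

An algebra is *abelian* if all its term operations, equivalently all its polynomial operations, satisfy the term condition

$$p(\bar a,\bar c)=p(\bar a,\bar d)\ \Longrightarrow\ p(\bar b,\bar c)=p(\bar b,\bar d).\tag{TC}$$

**Theorem 2.** *For an arbitrary variety $\mathcal V$, the following are equivalent.*

1. *$\mathcal V$ has BFC.*
2. *Every factor congruence of every algebra in $\mathcal V$ has exactly one factor complement.*
3. *In $\mathbb Z[D]$, the element $\xi-\eta$ is a sum of squares of surjective terms.*
4. *For no $M\in\mathcal V$ does $M^s$ have a nontrivial abelian quotient.*
5. *Some h-formula $\pi$, logically equivalent to a ∀∃∀∃ formula, satisfies (∗) in $\mathcal V$.*

Condition (3) is a Mal'cev condition: it says that two finite lists of binary terms agree in $\mathcal V$ up to rearrangement. It replaces the tree-indexed conditions of [9, 10]. Condition (5) strengthens the theorem of [9], by giving both a syntactic form and a uniform bound. I do not claim that the bound in (5) is optimal.

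**Theorem 3.** *It is EXPTIME-complete to decide whether a finite algebra, given by finitely many operation tables, generates a variety with BFC.*

Sums of squares come from the theory of quasi-affine algebras and the linear commutator, due to Quackenbush [7] and Kearnes and Szendrei [5]. The algebra $C\times D$ is used as a test algebra in [8].

In Theorem 2, (1)⇒(2) holds because complements in a distributive lattice are unique, and (5)⇒(1) follows from the theorem of [9] quoted above. Sections 2–4 prove (2)⇒(3)⇒(4)⇒(5) and Theorem 1(a),(b). Section 5 proves Theorem 1(c), and Section 6 proves Theorem 3.

## 2. Unique complements imply the linear condition

We prove (2)⇒(3) by constructing an algebra $N\in\mathcal V$ and an automorphism of $N\times D$.

Let $G\le\mathbb Z[D]$ consist of the elements with coefficient sum $0$. For $w\in C$, let $K_w\le G$ be generated by the squares of all terms whose range on $C$ contains $w$. Condition (3) says that $\xi-\eta\in K_\xi$.

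Let $t$ be an $n$-ary basic operation. Let $t_i$ be the endomorphism of $\mathbb Z[D]$ extending $d\mapsto t(\xi,\dots,d,\dots,\xi)$, with $d$ in place $i$. It maps $G$ into $G$. If $w=t(w_1,\dots,w_n)$ in $C$, then

$$t_i(K_{w_i})\subseteq K_w,\tag{2.1}$$

$$t(\bar a)-t(\bar b)\equiv\sum_i t_i(a_i-b_i)\pmod{K_w}\qquad(\bar a,\bar b\in D^n).\tag{2.2}$$

For (2.1), suppose $w_i$ is in the range of $s(\bar y)$. Then $t_i$ maps squares of $s$ to squares of $t(x_1,\dots,s(\bar y),\dots,x_n)$, and the range of this term contains $w$.

For (2.2), change $\bar a$ to $\bar b$ one coordinate at a time. The $i$th difference in the resulting telescoping sum differs from $t_i(a_i-b_i)$ by a square of $t$.

Put $N=\{(w,g):w\in C,\ g\in G/K_w\}$, with operations

$$t\big((w_1,g_1),\dots,(w_n,g_n)\big)=\Big(t(\bar w),\ \sum_i t_i(g_i)\Big).$$

These are well defined by (2.1).

To see that $N\in\mathcal V$, let $P$ be the subalgebra of $C\times D^\omega\times D^\omega$ consisting of all $(w,(a_j),(b_j))$ with $a_j=b_j$ for all but finitely many $j$. The map

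$$(w,(a_j),(b_j))\mapsto\Big(w,\ \sum_j(a_j-b_j)+K_w\Big)$$

sends $P$ onto $N$, and it is a homomorphism by (2.2).

Now define

$$H:N\times D\to N,\qquad H((w,g),d)=(w,\ g+d-w).$$

By (2.2), $H$ is a homomorphism. Each $H(\cdot,d)$ is a bijection, so $(n,d)\mapsto(H(n,d),d)$ is an automorphism of $N\times D$. Hence both $\ker H$ and $\ker\mathrm{pr}_N$ are factor complements of $\ker\mathrm{pr}_D$.

By (2) they are equal. Therefore $H((\xi,0),\xi)=H((\xi,0),\eta)$, that is, $\xi-\eta\in K_\xi$. ∎

## 3. The linear condition excludes abelian quotients

Assume (3), witnessed by $m$ squares of surjective terms $t_1,\dots,t_m$. Let $M\in\mathcal V$, and let $X$ be an abelian quotient of $M^s$. We prove that $X$ is trivial.

Given $x,y\in X$, map $\xi,\eta$ to preimages of $x,y$ in $M$. This gives an equation

$$x-y=\sum_{j=1}^m\big(t_j(a_j,\bar c_j)-t_j(a_j,\bar d_j)-t_j(b_j,\bar c_j)+t_j(b_j,\bar d_j)\big)\quad\text{in }\mathbb Z[X],\tag{3.1}$$

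whose arguments lie in $X$ and depend on $x,y$.

In this section, "polynomial" means polynomial operation of $X$. We often use the following consequence of (TC). If a polynomial is independent of some variables, or symmetric in them, at one value of the remaining variables, then it is so at every value.

**Lemma 4.** *A totally symmetric polynomial $S$ of arity at least $2m+1$ is constant.*

*Proof.* For a surjective term $t$,

$$S\big(t(a,\bar c),t(b,\bar d),\bar w\big)=S\big(t(a,\bar d),t(b,\bar c),\bar w\big).\tag{3.2}$$

Indeed, this holds for $b=a$ by symmetry, and hence for all $b$ by (TC).

Fix $x,y\in X$. By (3.1), the list consisting of $x$ and all $t_j(a_j,\bar d_j),\,t_j(b_j,\bar c_j)$ is a rearrangement of the list consisting of $y$ and all $t_j(a_j,\bar c_j),\,t_j(b_j,\bar d_j)$. Pad both lists with the same elements and apply $S$. Using (3.2) $m$ times gives $S(x,\bar w)=S(y,\bar w)$ for some $\bar w$. By (TC) this holds for all $\bar w$. Thus $S$ is independent of its first variable, and by symmetry of every variable. ∎

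**Lemma 5.** *Let $J(x,\bar y)$ be a polynomial. If for some $\bar o$ we have $J(x,\bar o)=x$ for all $x$, then $J(x,\bar a)=x$ for all $x,\bar a$.*

*Proof.* By changing one coordinate at a time, we may assume that $\bar y$ is a single variable. We have

$$J(J(J(x,a),o),o)=J(J(J(x,o),o),a).$$

Use (TC) to replace the middle parameter $o$ by $b$ on both sides. This gives $J(J(x,a),b)=J(J(x,b),a)$.

Hence, for fixed $x$, the polynomial $J(\cdots J(J(x,y_1),y_2)\cdots,y_{2m+1})$ is totally symmetric. It is constant by Lemma 4. Its values at $(a,o,\dots,o)$ and $(o,\dots,o)$ are $J(x,a)$ and $x$. ∎

Let $\mathcal B$ be the set of idempotent binary polynomials.

**Lemma 6.** *Every $f\in\mathcal B$ satisfies $f(f(x,y),f(z,w))=f(x,w)$.*

*Proof.* Write $xy$ for $f(x,y)$. The medial law $(xy)(zw)=(xz)(yw)$ holds when $x=y$ and $w=z$, since both sides are then $yz$. By (TC) it holds for all $x,w$.

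Let $n=2m+2$. Let $T$ be the composite of $f$ along the full binary tree of depth $n$, with variables $x_\alpha$ for $\alpha\in\{0,1\}^n$.

Consider two variables $x_{\gamma01\delta}$ and $x_{\gamma10\delta}$. When all the other variables have one common value, the medial law at node $\gamma$ shows that $T$ is symmetric in these two. By (TC), $T$ is always symmetric in them.

Such exchanges connect all words with the same number $k$ of ones, so $T$ is totally symmetric in the corresponding variables. For $0<k<n$ there are $\binom nk\ge n$ of these variables. By Lemma 4, $T$ is independent of them. So $T$ depends only on $x_{0\cdots0}$ and $x_{1\cdots1}$.

Now let $x_\alpha$ depend only on the first two letters of $\alpha$. By idempotence, it follows that $(xy)(zw)$ is independent of $y$ and $z$. Hence it equals $(xx)(ww)=xw$. ∎

Fix $o\in X$. For $g\in\mathcal B$, let $\theta_g$ be the kernel of the map $x\mapsto g(x,o)$.

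**Lemma 7.** *Let $f,g\in\mathcal B$ and $k(x,y)=g(f(x,y),y)$. Then $k\in\mathcal B$ and $\theta_k\supseteq\theta_f\cup\theta_g$.*

*Proof.* Only $\theta_g\subseteq\theta_k$ needs proof. The polynomial

$$J(x,z,w)=g\big(f(g(x,z),g(x,w)),x\big)$$

satisfies $J(x,o,o)=g(g(x,o),x)=x$, by Lemma 6. By Lemma 5 it is independent of $z,w$. By (TC), so is $g\big(f(g(x,z),g(y,w)),u\big)$, for all $x,y,u$.

Put $y=w=u=o$, and compare $z=x$ with $z=o$. We obtain

$$k(x,o)=g(f(x,o),o)=g\big(f(g(x,o),o),o\big).$$

Thus $k(x,o)$ is a function of $g(x,o)$. ∎

**Lemma 8.** *Let $g\in\mathcal B$ with $\theta_g\ne X^2$, and let $t$ be a surjective term. There is $k\in\mathcal B$ with $\theta_g\subseteq\theta_k\neq X^2$ such that the $\theta_k$-class of $t(x_1,\dots,x_n)$ depends on at most one variable.*

*Proof.* Choose unary terms $s_j$ such that $r(\bar x)=t(s_1(x_1),\dots,s_n(x_n))$ is idempotent. Then $r$ is an operation of $X$. Put

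$$f_i(x,y)=r(y,\dots,x,\dots,y)\quad(x\text{ in place }i),\qquad k_i(x,y)=g(f_i(x,y),y).$$

If every $k_i(x,o)$ were constant, (TC) would make $g(r(\bar x),o)$ independent of every variable. Then $g(x,o)$ would be constant, contrary to assumption. So fix $i$ with $\theta_{k_i}\neq X^2$, and put $k=k_i$. By Lemma 7, it suffices to show that the $\theta_{f_i}$-class of $t(\bar x)$ depends only on $x_i$. Assume $i=1$ for notation.

The terms $s_j$ need not act on $X$. However,

$$t'(x,y_2,\dots,y_n)=t(s_1(x),y_2,\dots,y_n)$$

is surjective, so it does act on $X$. Choose a preimage $d\in M$ of $o$, and let $o_j\in X$ be the image of $s_j(d)$. Then in $X$,

$$t'(x,o_2,\dots,o_n)=f_1(x,o),\qquad t'(o,\bar y)=t(o_1,\bar y).$$

By Lemma 6, the polynomial $f_1(t'(x,\bar y),x)$ equals $x$ when $\bar y=(o_2,\dots,o_n)$. By Lemma 5 it always equals $x$. Taking $x=o$ shows that $f_1(t(o_1,\bar y),o)$ is independent of $\bar y$. By (TC), so is $f_1(t(x_1,\bar y),o)$ for every $x_1$. ∎

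*Proof of (3)⇒(4).* Suppose $X$ is nontrivial. Start with $g(x,y)=x$ and apply Lemma 8 to $t_1,\dots,t_m$ in turn. We obtain an equivalence relation $\theta\ne X^2$ such that the $\theta$-class of each $t_j(\bar x)$ depends on at most one variable.

Every summand of (3.1) then maps to $0$ in $\mathbb Z[X/\theta]$. Hence $x\mathrel\theta y$ for all $x,y$, a contradiction. ∎

## 4. The formulas

Throughout this section, $\mathcal V$ satisfies (4). By Sections 2 and 3, this holds whenever $\mathcal V$ has BFC.

**Lemma 9.** *Let $A\in\mathcal V$ and let $h:C\times D\to A$ be a homomorphism. For a term $t(u,\bar v)$ and tuples $\bar p,\bar q$ from $A$, put*

$$R=\{(c,d):\ t(h(c,d),\bar p)=t(h(c,d),\bar q)\}.$$

*Suppose that every such $R$ that contains a set $C\times\{a\}$ is all of $C\times D$. Then $h(c,d)$ does not depend on $d$.*

*Proof.* Define $d\sim d'$ iff $h(c,d)=h(c,d')$ for all $c\in C$. If $t$ is surjective, every $c\in C$ can be written as $t(c_1,\dots,c_n)$, and then

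$$h(c,t(\bar d))=t(h(c_1,d_1),\dots,h(c_n,d_n)).$$

So $\sim$ is a congruence of $D^s$. We show that the quotient is abelian.

Let $t$ be surjective, and suppose $t(a,\bar d)\sim t(a,\bar d')$. Let $b\in D$ and $c\in C$. Write $c=t(c_0,\bar c)$, and put $p_i=h(c_i,d_i)$ and $q_i=h(c_i,d_i')$. For every $e\in C$,

$$t(h(e,a),\bar p)=h\big(t(e,\bar c),t(a,\bar d)\big)=h\big(t(e,\bar c),t(a,\bar d')\big)=t(h(e,a),\bar q).$$

Thus $C\times\{a\}\subseteq R$, and so $(c_0,b)\in R$. This says $h(c,t(b,\bar d))=h(c,t(b,\bar d'))$. Since $c$ was arbitrary, $t(b,\bar d)\sim t(b,\bar d')$.

Every term in the language of $D^s$ becomes a surjective term when its variable occurrences are made distinct. Changing one occurrence at a time therefore gives (TC) in $D^s/{\sim}$. By (4), this quotient is trivial. ∎

For a term $t(u,\bar v)$, define

$$I_t(u_1,u_2,u_3):=\forall\bar p\,\bar q\ \Big(t(u_1,\bar p)=t(u_1,\bar q)\wedge t(u_2,\bar p)=t(u_2,\bar q)\ \to\ t(u_3,\bar p)=t(u_3,\bar q)\Big).$$

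The premise is always satisfiable, by taking $\bar p=\bar q$. So $I_t$ is logically equivalent to an h-formula. It is true whenever $u_3=u_1$ or $u_3=u_2$.

Take a variable $u_{c,d}$ for each $(c,d)\in C\times D$. Let $\mathrm{Hom}$ be the set of equations saying that $(c,d)\mapsto u_{c,d}$ is a homomorphism. For $a,b\in A\in\mathcal V$, both of the following assignments satisfy $\mathrm{Hom}$:

$$\lambda_a:\ u_{c,d}\mapsto c^A(a),\qquad\qquad \mu_{a,b}:\ u_{c,d}\mapsto d^A(a,b).$$

### Proof of Theorem 1(a)

Let $\Gamma$ consist of $\mathrm{Hom}$, the equations

$$x=u_{\xi,\xi},\qquad y=u_{\xi,\eta},\qquad z_i=u_{0_i,1_i}\quad(1\le i\le l),$$

and all the formulas

$$I_t(u_{c,d},\,u_{c',d'},\,u_{c,d'}).\tag{4.1}$$

**Claim.** *In $\mathcal V$, the set $\Gamma$ together with $\vec z=\vec0$ implies $x=y$.*

A satisfying assignment in $A\in\mathcal V$ gives a homomorphism $h:C\times D\to A$ with $h(0_i,1_i)=0_i=h(0_i,0_i)$. Let $R$ be as in Lemma 9, and suppose $C\times\{a\}\subseteq R$.

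By (4.1), if $(c,d)$ and $(c',d')$ lie in $R$, then so does $(c,d')$. Taking $d=a$ shows that $R=C\times D'$ for some nonempty $D'\subseteq D$.

For each term $p(\vec z,\bar v)$ and tuple $\bar d$ from $D$, writing $\bar\xi=(\xi,\dots,\xi)$, we have

$$h\big(p(\vec0,\bar\xi),\,p(\vec0,\bar d)\big)=h\big(p(\vec0,\bar\xi),\,p(\vec1,\bar d)\big).$$

Membership in $R$ depends only on the value of $h$. Hence $p(\vec0,\bar d)\in D'$ iff $p(\vec1,\bar d)\in D'$.

The equivalence relation generated by the pairs $(p(\vec0,\bar d),p(\vec1,\bar d))$ is the congruence $\mathrm{Cg}^D(\vec0,\vec1)$. This congruence is $D^2$, because $\mathcal V$ has $\vec0$ & $\vec1$. So $D'=D$. Lemma 9 now gives $h(\xi,\xi)=h(\xi,\eta)$, which proves the claim.

By compactness, the claim holds for some finite $\Gamma_0\subseteq\Gamma$. Put

$$\Phi(x,y,\vec z):=\exists\bar u\ \bigwedge\Gamma_0,$$

where $\bar u$ lists the variables $u_{c,d}$ occurring in $\Gamma_0$. In prenex form this is an ∃∀ Horn formula, and it is logically equivalent to an h-formula.

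The assignments $\lambda_a$ and $\mu_{a,b}$ satisfy (4.1). They therefore witness $\Phi(a,a,\vec0)$ and $\Phi(a,b,\vec1)$ respectively. Together with the claim, this gives

$$\mathcal V\models\Phi(x,y,\vec0)\leftrightarrow x=y,\qquad\qquad\mathcal V\models\Phi(x,y,\vec1).$$

Since $\Phi$ is evaluated coordinatewise in products, it defines factor congruences. ∎

### Proof of Theorem 1(b)

Interchange $\vec0$ and $\vec1$ in the construction above. This gives an ∃∀ formula $\Phi^*$ such that $\Phi^*(\cdot,\cdot,[\vec0,\vec1])$ defines equality of second coordinates in $A\times B$. The formula

$$\forall v\,\big(\Phi(x,v,\vec z)\wedge\Phi^*(v,y,\vec z)\to v=y\big)$$

is logically equivalent to a ∀∃ formula. At $x=(a,b)$, $y=(a',b')$ and $\vec z=[\vec0,\vec1]$, its premise holds exactly for $v=(a,b')$. So the formula holds iff $a=a'$. ∎

### Proof of (4)⇒(5)

Here $\mathcal V$ need not have $\vec0$ & $\vec1$. By Lemma 9, $\mathrm{Hom}$ and all the formulas

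$$I_t(u_{c,d},u_{c,d},u_{c,d'})\tag{4.2}$$

together imply $u_{\xi,\xi}=u_{\xi,\eta}$ in $\mathcal V$. By compactness, a finite set $\mathrm{Hom}_0\subseteq\mathrm{Hom}$ and a finite set $L$ of quadruples $(t,c,d,d')$ suffice. Let $\bar u$ list all the variables involved, and let $\bar v$ be a disjoint copy of $\bar u$. Define

$$T(x,y,\bar u):=\bigwedge\mathrm{Hom}_0\ \wedge\ x=u_{\xi,\xi}\ \wedge\ y=u_{\xi,\eta},$$

$$\rho_t(u,u',v,v'):=\forall k\,\big(I_t(k,v,v')\to I_t(k,u,u')\big).$$

The premise of $\rho_t$ holds for $k=v'$. So $\rho_t$ is logically equivalent to an h-formula. It is also equivalent to a ∀∃ formula.

Let $\pi(x,y,z,w)$ be the conjunction of $\exists\bar v\,T(z,w,\bar v)$ and

$$\forall\bar v\,\Big(T(z,w,\bar v)\to\exists\bar u\,\Big(T(x,y,\bar u)\wedge\bigwedge_{(t,c,d,d')\in L}\rho_t(u_{c,d},u_{c,d'},v_{c,d},v_{c,d'})\Big)\Big).$$

Up to logical equivalence, $\pi$ is both an h-formula and a ∀∃∀∃ formula. Its first conjunct always holds in $\mathcal V$, witnessed by $\mu_{z,w}$. We check (∗).

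* For $\pi(x,y,x,y)$, take $\bar u=\bar v$.
* For $\pi(x,x,z,w)$, choose $\bar u$ according to $\lambda_x$. Then $u_{c,d}=u_{c,d'}$, so the conclusion of each $\rho_t$ holds.
* Suppose $\pi(x,y,z,z)$. Choose $\bar v$ according to $\lambda_z$, and take the resulting $\bar u$. The premise of each $\rho_t$ holds for every $k$. Taking $k=u_{c,d}$ gives (4.2) for each member of $L$. Hence $x=y$.

This completes the proof of Theorem 2. ∎

## 5. Optimality

Let $\mathcal W$ be the variety with constants $0,1,c$, a unary operation $\delta$ and binary operations $+,*,\sqcap,q$, defined by

$$x+0=x,\qquad x+1=x*1,\qquad x*0=0,$$

$$x\sqcap y=y\sqcap x,\qquad (x\sqcap y)\sqcap y=x\sqcap y,$$

$$q(c\sqcap c,x)=x,\qquad q(\delta x\sqcap\delta x,x)=0.$$

The first three identities are taken from [10]. They show that $0=1$ implies $x=0$, so $\mathcal W$ has $0$ & $1$.

**$\mathcal W$ has BFC.** The term $t(u,v,x)=q(u\sqcap v,x)$ is surjective, since $t(c,c,x)=x$. Let $M\in\mathcal W$ and let $M^s/{\sim}$ be abelian.

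From $t(u\sqcap v,v,x)=t(u,v,x)$, (TC) gives $t(u\sqcap v,w,x)\sim t(u,w,x)$ for all $w$. Interchanging $u$ and $v$ gives $t(u,w,x)\sim t(v,w,x)$. So, modulo $\sim$, the term $t$ is independent of its first variable, and by commutativity also of its second. Hence

$$x=t(c,c,x)\sim t(\delta x,\delta x,x)=0$$

for every $x$. By Theorem 2, $\mathcal W$ has BFC.

**Two algebras in $\mathcal W$.** Write $\oplus$ for addition modulo 2. Let $B=\{0,1\}$, with

$$c=0,\quad \delta x=x,\quad x+y=x,\quad x*y=x\sqcap y=xy,\quad q(x,y)=x\oplus y.$$

Let $S$ be the set of infinite 0–1 sequences with finitely many ones. Let $|s|\in\{0,1\}$ be the parity of the number of ones in $s$. Let $A$ be the disjoint union $\{0,1,a_0,a_1\}\cup S$, with the following operations:

* $c$ is the zero sequence, and $\delta x=x*y=0$;
* $x+0=x$, and $x+y=0$ for $y\ne0$;
* $x\sqcap y$ is the coordinatewise product if $x,y\in S$, and is $0$ otherwise;
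* $q(u,x)=0$ for $u\notin S$, while for $s,s'\in S$,
$$q(s,0)=0,\quad q(s,1)=1,\quad q(s,a_i)=a_{i\oplus|s|},\quad q(s,s')=s\oplus s'.$$

The defining identities of $\mathcal W$ are immediate in both algebras.

**A self-embedding of $A\times B$.** Let $b^\frown s$ be the sequence $s$ with the bit $b$ prefixed. Define $h:A\times B\to A$ by

$$h(0,b)=0,\qquad h(1,b)=1,\qquad h(a_i,b)=a_{i\oplus b},\qquad h(s,b)=b^\frown s.$$

We check that $h$ is a homomorphism.

* It clearly preserves the constants, $\delta$ and $*$.
* It preserves $+$, because $h(y,b)=0$ iff $y=0$.
* It preserves $\sqcap$, because $h(x,b)\in S$ iff $x\in S$, and $(bb')^\frown(s\sqcap s')=(b^\frown s)\sqcap(b'^\frown s')$.
* For $q$ we need $h(q(u,x),b\oplus b')=q(h(u,b),h(x,b'))$. If $u\notin S$, both sides are $0$. If $u=s\in S$, both sides are $x$ for $x\in\{0,1\}$, are $a_{i\oplus|s|\oplus b\oplus b'}$ for $x=a_i$, and are $(b\oplus b')^\frown(s\oplus s')$ for $x=s'\in S$.

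Each $h(\cdot,b)$ is injective. So $(x,b)\mapsto(h(x,b),b)$ is an embedding of $A\times B$ into itself. It fixes $(0,1)$, $(1,0)$ and $(a_0,0)$, and it interchanges $(a_0,1)$ and $(a_1,1)$.

Embeddings preserve existential formulas. Hence the tuples

$$\big((a_0,0),(a_0,1),(0,1),(1,0)\big)\quad\text{and}\quad\big((a_0,0),(a_1,1),(0,1),(1,0)\big)$$

satisfy the same existential formulas in $A\times B$, and so the same Boolean combinations of them. But a formula defining factor congruences must hold of the first tuple and fail of the second.

**Finite generation.** Let $A_k\le A$ consist of $0,1,a_0,a_1$ and the sequences supported in the first $k$ places. Then $h$ maps $A_k\times B$ onto $A_{k+1}$, and $A=\bigcup_kA_k$. So $A$ and $B$ lie in the variety generated by the ten-element algebra $A_0\times B$. As a subvariety of $\mathcal W$, this variety has $0$ & $1$ and BFC. This proves Theorem 1(c). ∎

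## 6. Deciding BFC

**Membership in EXPTIME.** Let $\mathcal V$ be generated by a finite algebra $A$, with $|A|\geq2$. The free algebras $C\le A^{A}$ and $D\le A^{A^2}$ can be computed in exponential time. So can the subalgebra $Q\le C\times D^4$ generated by all tuples

$$(w,a,a,b,b)\quad\text{and}\quad(w,a,b,a,b)\qquad(w\in C,\ a,b\in D).$$

The elements of $Q$ with first coordinate $\xi$ are exactly the tuples

$$\big(\xi,\ t(\bar a,\bar c),\ t(\bar a,\bar d),\ t(\bar b,\bar c),\ t(\bar b,\bar d)\big)$$

with $t$ surjective. For each such tuple $(\xi,p_1,p_2,p_3,p_4)$, form $p_1-p_2-p_3+p_4\in\mathbb Z[D]$.

These elements include all squares of surjective terms. Conversely, each of them is a sum of such squares, by changing $\bar a$ to $\bar b$ one coordinate at a time. So condition (3) asks whether $\xi-\eta$ lies in their integer span. This is a linear system over $\mathbb Z$ of exponential size, and its solvability can be decided in time polynomial in that size [4].

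**Hardness.** We use the following theorem of Bergman, Juedes and Slutzki [2], in the form used by Freese and Valeriote [3]. It is EXPTIME-complete to decide, given a finite algebra $A$ and a unary map $g:A\to A$, whether $g$ is a term operation of $A$. Our reduction is in the style of [3].

We may assume that the basic operations of $A$ have positive arity and include the identity map. Let $A'=A\cup\{\bot,\top\}$, with two new elements. Extend $g$ and the basic operations by giving them the value $\bot$ whenever some argument lies outside $A$. The algebra $A'$ has these extended basic operations and one more:

$$\tau(u,x,y)=\begin{cases}x&\text{if }x=y\text{ and }u=g(x),\\ \bot&\text{otherwise.}\end{cases}$$

Its tables can be computed in polynomial time. We show that $A'$ generates a variety with BFC iff $g$ is a term operation of $A$.

Suppose $g$ is given on $A$ by a term $s$. We may take $s$ not to be a variable, and then $s$ gives $g$ on all of $A'$. So $\tau(s(x),x,y)$ is a semilattice term: its value is $x$ if $x=y$, and $\bot$ otherwise. This term is surjective, and abelian semilattices are trivial. Hence (4) holds.

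Conversely, suppose (3) holds. Squares of variables are zero, so some surjective term is not a variable. Hence some unary term $p$, not a variable, induces the identity on $A'$. Since $p(\top)=\top$, it has the form $\tau(p_0,p_1,p_2)$. For $x\in A$, the equation $p(x)=x$ forces $p_1(x)=x$ and $p_0(x)=g(x)$.

The element $\bot$ is absorbing in the subalgebra $A\cup\{\bot\}$. So no subterm of $p_0$ takes the value $\bot$ on $A$. Therefore every subterm $\tau(r_0,r_1,r_2)$ of $p_0$ agrees with $r_1$ on $A$. Eliminating $\tau$ in this way gives a term of $A$ that induces $g$. This proves Theorem 3. ∎
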